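\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tp}{tp}

\title{Generic stability of $\sigma$-additive measures by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simon proved that a probability measure on a model $M$ of an $NIP$ theory induces a generically stable Keisler measure, provided the externally definable subsets of $M^2$ are product measurable. We give a short proof under the same hypothesis. It consists of one counting lemma, applied twice, and relies only on the Sauer--Shelah lemma, Fubini's theorem and compactness.
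\end{abstract}

\section*{Introduction}

Hrushovski and Pillay \cite{HP} call a global Keisler measure in an $NIP$ theory generically stable if it is definable and finitely satisfiable in a small model. Several equivalent conditions were found by Hrushovski, Pillay and Simon \cite{HPS}. A natural source of such measures is given by Theorem 5.1 of \cite{Si}: an ordinary probability measure on a model $M$ induces one as soon as the externally definable subsets of $M^2$ lie in the product $\sigma$-algebra. Finite satisfiability is immediate, so the content of the theorem is definability.

The proof in \cite{Si} reaches definability indirectly. It introduces a class of amalgams of two measures. Using the approximation of measures by averages of types (\cite{HPS}, 2.8), it shows that the Morley product belongs to this class and is its only member. The usual product measure also belongs to it, so the induced measure commutes with itself. Definability then comes from the characterization theorem (\cite{HPS}, 3.2). One cannot simply quote the Vapnik--Chervonenkis theorem \cite{VC} instead: its proof needs certain subsets of $M^n$ to be measurable for large $n$, while the hypothesis only concerns $M^2$.

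We prove definability directly, with no amalgams, no Morley products and no measures on type spaces. A counting lemma produces $\epsilon$-nets whenever the order of integration can be changed on certain sets. We use it twice.

\begin{itemize}
\item Applied to finitely many parameters at a time, it gives nets \emph{outside} $M$ for parameters \emph{inside} $M$. These let us change the order of integration on every externally definable subset of $M^n$.
\item We can then apply it to all parameters at once. It gives nets \emph{inside} $M$ for parameters \emph{outside} $M$, and these define the measure.
\end{itemize}

The ingredients have well-known ancestors. The lemma is a form of the $\epsilon$-net theorem of Haussler and Welzl \cite{HW}. Playing the symmetry of a sample against the Sauer--Shelah bound goes back to \cite{VC}, and is done for symmetric Keisler measures in \cite{HPS}, 3.4. We replace the usual tail estimate by an expected count, in the spirit of Clarkson and Shor \cite{CS}. Corollary \ref{outside} is a weak form of \cite{HPS}, 2.8. Chernikov and Starchenko (\cite{ChSt}, Section 2) use finite samples for symmetric differences to approximate $b\mapsto\mu(\phi(x,b))$ by step functions, and so to define iterated integrals. There the measure is assumed to be finitely approximated. The contribution of this note is the two-step argument above, which needs no such assumption.

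\medskip

Throughout, $T$ is a complete $NIP$ theory in a language $L$, $\bar M$ is a monster model and $M\prec\bar M$ is small. The letter $x$ denotes a single variable, and $y,z$ denote finite tuples of variables. We write $L(A)$ for the formulas with parameters in $A$, and $[N]$ for $\{1,\dots,N\}$.

\section{Preliminaries}

\subsubsection*{Generically stable measures}

A \emph{global Keisler measure} $\mu$ in the variable $x$ is a finitely additive probability measure on the formulas $\phi(x)\in L(\bar M)$. It is \emph{finitely satisfiable} in $M$ if each formula of positive measure has a solution in $M$. It is \emph{definable} over $M$ if, for each $\phi(x,y)\in L$, the number $\mu(\phi(x,b))$ depends only on $\tp(b/M)$ and is a continuous function of that type. A measure with both properties is \emph{generically stable}.

A subset of $M^n$ is \emph{externally definable} if it is the set of solutions in $M^n$ of a formula of $L(\bar M)$. From now on we fix a $\sigma$-algebra $\mathcal A$ on $M$ containing the externally definable subsets of $M$, and a $\sigma$-additive probability measure $\mu_0$ on $\mathcal A$. The \emph{induced} global Keisler measure is
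$$\mu(\phi(x))=\mu_0(\phi(M)),\qquad \phi(x)\in L(\bar M).$$

\subsubsection*{Iterated integrals}

\begin{defi}
A bounded function $f:M^n\to\mathbb R$ is \emph{Fubini} if its $n!$ iterated integrals with respect to $\mu_0$ all exist and have the same value. Existence means that at each stage the integrand is $\mathcal A$-measurable in the variable being integrated, for all values of the remaining ones. A set $E\subseteq M^n$ is Fubini if its indicator function $1_E$ is, and we then write $m(E)$ for the common value.
\end{defi}

By Fubini's theorem, every bounded $\mathcal A^{\otimes n}$-measurable function is Fubini.

\subsubsection*{Counting traces}

We use $NIP$ only through the Sauer--Shelah lemma \cite{Sa,Sh}, in the following form.

\begin{fact}\label{sauer}
For each $\delta(x;z)\in L(\bar M)$ there is an integer $d$ such that, for all $N$ and all $a_1,\dots,a_N\in\bar M$, at most $(N+1)^d$ subsets of $[N]$ are of the form $\{i:{}\models\delta(a_i;e)\}$ with $e$ in $\bar M$.
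\end{fact}

\section{Nets}

In this section we fix $\phi(x,y)\in L(\bar M)$ and $\epsilon>0$. Let $\delta(x;y,y')$ be the symmetric difference $\phi(x,y)\mathbin{\triangle}\phi(x,y')$, and let $d$ be given for $\delta$ by Fact \ref{sauer}. Fix $N$ large enough that
\begin{equation}\label{N}
\binom N{d+1}\epsilon^{d+1}>(N+1)^d.
\end{equation}
This is possible because the left side is a polynomial in $N$ of degree $d+1$ with positive leading coefficient.

\begin{defi}
Let $B$ be a set of $y$-tuples from $\bar M$. A tuple $(c_1,\dots,c_N)\in\bar M^N$ is an \emph{$\epsilon$-net for $\phi$ on $B$} if, whenever $b,b'\in B$ and $\mu(\delta(x;b,b'))\geq\epsilon$, some $c_i$ satisfies $\delta(x;b,b')$.
\end{defi}

Given such a net, if $b,b'\in B$ satisfy the same formulas $\phi(c_i,y)$, then $\mu(\delta(x;b,b'))<\epsilon$. Hence:
\begin{quote}
$(*)$ The formulas $\phi(c_1,y),\dots,\phi(c_N,y)$ cut $B$ into finitely many pieces, on each of which $b\mapsto\mu(\phi(x,b))$ varies by at most $\epsilon$.
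\end{quote}

For $I\subseteq[N]$, put
$$E_I(B)=\bigl\{(a_1,\dots,a_N)\in M^N: I=\{i:{}\models\delta(a_i;b,b')\}\text{ for some }b,b'\in B\bigr\}.$$

\begin{lemma}\label{count}
If all the sets $E_I(B)$ are Fubini, then $M^N$ contains an $\epsilon$-net for $\phi$ on $B$.
\end{lemma}

\begin{proof}
Write $E_I$ for $E_I(B)$. By Fact \ref{sauer}, $\sum_I 1_{E_I}\leq(N+1)^d$ at every point of $M^N$. Integrating in any fixed order gives
$$\sum_{I\subseteq[N]} m(E_I)\leq(N+1)^d.$$

Suppose that $M^N$ contains no $\epsilon$-net, and let $I\subseteq[N]$ have size $d+1$. Fix any values $a_j\in M$ for $j\notin I$. They cannot be completed to a net in $M^N$, so some set $S=\delta(M;b,b')$, with $b,b'\in B$ and $\mu_0(S)\geq\epsilon$, contains none of them. Then $(a_1,\dots,a_N)\in E_I$ whenever $a_i\in S$ for all $i\in I$. So if we integrate $1_{E_I}$ over the variables in $I$ first, the result is at least $\epsilon^{d+1}$, whatever the values of the other variables. Therefore $m(E_I)\geq\epsilon^{d+1}$.

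Summing over the $\binom N{d+1}$ choices of $I$ contradicts (\ref{N}).
\end{proof}

\begin{cor}\label{outside}
If $B$ is small, then $\bar M^N$ contains an $\epsilon$-net for $\phi$ on $B$.
\end{cor}

\begin{proof}
If $B$ is finite, each $E_I(B)$ is a finite union of products of sets from $\mathcal A$. It is thus Fubini, and the lemma applies. In general, we must realize the formulas $\bigvee_{i\leq N}\delta(x_i;b,b')$, for all $b,b'\in B$ with $\mu(\delta(x;b,b'))\geq\epsilon$. As $N$ does not depend on $B$, the finite case shows that any finitely many of them have a common solution. We conclude by saturation.
\end{proof}

\section{$\sigma$-additive measures}

By a \emph{step function} on $M^n$ we mean a linear combination of indicator functions of externally definable sets. Call a function \emph{tame} if it is a uniform limit of step functions. Tame functions are bounded, and they remain tame if we permute the variables or fix some of them at points of $M$. Tame functions on $M$ are $\mathcal A$-measurable.

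\begin{prop}\label{fubini}
\leavevmode
\begin{enumerate}
\item Integrating out one variable of a tame function gives a tame function.
\item If the externally definable subsets of $M^2$ belong to $\mathcal A^{\otimes2}$, then for every $n$, all tame functions on $M^n$ are Fubini.
\end{enumerate}
\end{prop}

\begin{proof}
1. Integration is linear and does not increase the supremum norm. So it suffices to treat the indicator function of a subset of $M\times M^n$ defined by some $\phi(x,y)\in L(\bar M)$. Its integral in $x$ is the function $g(b)=\mu(\phi(x,b))$ on $M^n$. Given $\epsilon>0$, apply Corollary \ref{outside} to $B=M^n$. The pieces in $(*)$ are externally definable, so $g$ is uniformly within $\epsilon$ of a step function.

2. By the first point, all iterated integrals of a tame function exist. Adjacent transpositions generate the symmetric group, so it is enough to exchange two consecutive integrations. Carry out the integrations that precede these two, and fix the variables that are integrated after them. By the first point, what remains is a tame function on $M^2$. It is $\mathcal A^{\otimes2}$-measurable by hypothesis, so Fubini's theorem allows the exchange.
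\end{proof}

\begin{thm}[Simon]\label{main}
Let $M$ be a model of an $NIP$ theory and let $(M,\mathcal A,\mu_0)$ be a probability space. Suppose that $\mathcal A^{\otimes2}$ contains every externally definable subset of $M^2$. Then $\mu(\phi(x))=\mu_0(\phi(M))$ defines a generically stable global Keisler measure.
\end{thm}

\begin{proof}
An externally definable set $X\subseteq M$ is a section of $X\times M\in\mathcal A^{\otimes2}$, so it lies in $\mathcal A$. Thus $\mu$ is well defined and all of the above applies. A set of positive $\mu_0$-measure is non-empty, so $\mu$ is finitely satisfiable in $M$.

Let $\phi(x,y)\in L$ and $\epsilon>0$, and take for $B$ the set of all $y$-tuples from $\bar M$. Then $E_I(B)$ is defined by the formula
$$\exists y\,\exists y'\Bigl(\bigwedge_{i\in I}\delta(x_i;y,y')\wedge\bigwedge_{i\in[N]\setminus I}\neg\delta(x_i;y,y')\Bigr),$$
so it is Fubini by Proposition \ref{fubini}. Lemma \ref{count} gives an $\epsilon$-net for $\phi$ on $B$ whose points lie in $M$. The pieces in $(*)$ are now $M$-definable. As $\epsilon$ is arbitrary, $\mu(\phi(x,b))$ depends only on $\tp(b/M)$, and the resulting function on $S_y(M)$ is a uniform limit of locally constant functions. It is therefore continuous, and $\mu$ is definable over $M$.
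\end{proof}

\begin{rem}
The identification of the Morley product with the product measure, which is the main step in \cite{Si}, now follows at once. Let $\phi(x,y)\in L(P)$, where $P\supseteq M$ is a small model and $y$ is a single variable. By definition, $(\mu_x\otimes\mu_y)(\phi)$ is the integral of $\tp(b/P)\mapsto\mu(\phi(x,b))$ over $S_y(P)$ against $\mu$. Since $\mu$ is definable, this function is a uniform limit of locally constant ones. For a locally constant function, integrating over $S_y(P)$ against $\mu$ is the same as integrating over $M$ against $\mu_0$. Hence
$$(\mu_x\otimes\mu_y)(\phi)=\int_M\int_M 1_\phi(a,b)\,d\mu_0(a)\,d\mu_0(b)=(\mu_0\times\mu_0)(\phi(M^2)).$$
In particular $\mu$ commutes with itself, and we obtain this too without the characterization theorem of \cite{HPS}.
\end{rem}

\begin{thebibliography}{9}

\bibitem{ChSt} A. Chernikov and S. Starchenko, Definable regularity lemmas for NIP hypergraphs, arXiv:1607.07701.

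\bibitem{CS} K. L. Clarkson and P. W. Shor, Applications of random sampling in computational geometry, II, \emph{Discrete Comput. Geom.} 4 (1989), 387--421.

\bibitem{HW} D. Haussler and E. Welzl, $\epsilon$-nets and simplex range queries, \emph{Discrete Comput. Geom.} 2 (1987), 127--151.

\bibitem{HP} E. Hrushovski and A. Pillay, On NIP and invariant measures, \emph{J. Eur. Math. Soc.} 13 (2011), 1005--1061.

\bibitem{HPS} E. Hrushovski, A. Pillay and P. Simon, Generically stable and smooth measures in NIP theories, \emph{Trans. Amer. Math. Soc.} 365 (2013), 2341--2366.

\bibitem{Sa} N. Sauer, On the density of families of sets, \emph{J. Combin. Theory Ser. A} 13 (1972), 145--147.

\bibitem{Sh} S. Shelah, A combinatorial problem; stability and order for models and theories in infinitary languages, \emph{Pacific J. Math.} 41 (1972), 247--261.

\bibitem{Si} P. Simon, Finding generically stable measures, \emph{J. Symbolic Logic} 77 (2012), 263--278; arXiv:1009.3566.

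\bibitem{VC} V. N. Vapnik and A. Ya. Chervonenkis, On the uniform convergence of relative frequencies of events to their probabilities, \emph{Theory Probab. Appl.} 16 (1971), 264--280.

\end{thebibliography}

\end{document}
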